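\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,bbm,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}
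\newcommand{\ii}{\mathrm{i}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The limiting spectrum of high-contrast systems of PDEs:\\ a short deterministic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capoferri, Cherdantsev and Vel\v{c}i\'c identified the limit of the spectra of elliptic systems with random soft inclusions, for media with a finite range of dependence. We give a short, self-contained proof of their theorem. It rests on a Schur complement identity and on the choice of a cube that almost maximises a subadditive functional. It needs no two-scale convergence, no nearly periodic patterns and no higher integrability of correctors. The argument applies to each individual arrangement of inclusions, and so the hypothesis of finite range of dependence can be dropped.

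\medskip
\noindent{\bf 2020 MSC classes:} primary 35B27, 35P05; secondary 35R60, 74Q15.
\end{abstract}

\tableofcontents

\section{Introduction}

A composite made of small soft inclusions in a stiff matrix can block waves in whole intervals of frequencies. The standard model for this effect is an elliptic operator
\[
\A^\e=-\operatorname{div}\CC^\e\nabla
\]
in $\R^d$, whose coefficients are of order $\e^2$ in inclusions of size $\e$ and of order $1$ elsewhere. At this \emph{double-porosity} scaling the inclusions resonate at frequencies of order one. The basic spectral problem is to find the limit of $\sigma(\A^\e)$ as $\e\to0$.

For periodic media the answer is classical. Following the two-scale analysis of Allaire \cite{allaire}, Zhikov \cite{zhikov2000,zhikov2004} proved that the spectra converge to the spectrum of a two-scale operator $\A^{\rm hom}$. The latter consists of the resonances of the inclusions and of the set where an explicit function $\beta(\lambda)$ is non-negative. For systems, $\beta$ becomes a matrix \cite{avila,ZhP}.

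Random media behave differently. Cherdantsev, Cherednichenko and Vel\v{c}i\'c treated scalar operators in bounded domains in \cite{CCV1}. They then discovered \cite{CCV2} that in the whole space atypical regions of the medium create spectrum which $\A^{\rm hom}$ does not see. They introduced a function $\beta_\infty$, in which the mean defining $\beta$ is replaced by a supremum of means over large cubes, and an associated set $\GG$. They proved that $\GG$ contains the limiting spectrum, with equality if the medium has a finite range of dependence. Whether equality always holds is left open in the introduction to \cite{CCV2}. The more recent papers \cite{BDG,BCCV} concern weaker geometric hypotheses, error estimates and corrector bounds.

For systems of elasticity type, the corresponding description of the limiting spectrum is the main theorem of Capoferri, Cherdantsev and Vel\v{c}i\'c \cite[Theorems~5.5 and~5.7]{source}.\footnote{Statements in \cite{source,CCV2} are quoted from the arXiv versions.} Their outer bound comes from localising quasimodes and passing to weak limits. Their inner bound combines four ingredients:
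\begin{enumerate}[(i)]
\itemsep0em
\item stochastic two-scale convergence and the analysis of $\sigma(\A^{\rm hom})$;
\item the almost sure existence of large nearly periodic regions, taken from \cite{CCV2};
\item a Meyers-type estimate for correctors in perforated cubes, uniform in the period;
\item a two-scale expansion with periodic correctors and flux correctors.
\end{enumerate}

In this paper we prove the theorem without (i)--(iii) and without flux correctors. The key observation is that \emph{every} bounded medium contains arbitrarily large cubes on which it is nearly homogenised. One finds them by maximising a subadditive functional, and independence plays no part.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{s:problem} describes the model. Section~\ref{s:main} states the results and records the origin of the ideas used. Section~\ref{s:reduction} reduces the problem to a Schr\"odinger-type form with a bounded potential. Section~\ref{s:convergence} proves the outer and inner bounds and then passes to random media. Section~\ref{s:example} gives an example. Appendix~\ref{s:appendix} derives the extension property from classical inequalities.

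\section{Statement of the problem}
\label{s:problem}

\subsection{Geometric setting}

Let $d\ge2$ and $\square_x^L:=x+(-L/2,L/2)^d$; all cubes are of this form. Function spaces consist of $\mathbb{C}^d$-valued functions unless the context says otherwise. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product (linear in the first argument) and the norm of $L^2(\R^d)$. Functions on subsets of $\R^d$ are extended by zero, and $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$. Matrices carry the Frobenius norm, and $\lmax$ denotes the largest eigenvalue of a real symmetric matrix.

We impose the geometric hypotheses of \cite[Assumptions~2.1 and~2.2]{source}.

\begin{assumption}
\label{a:geometry}
The set $\omega\subset\R^d$ is a union of connected open sets $\omega^k$, $k\in\N$, called \emph{inclusions}. There are $\tau,\Lambda>0$ and a finite list of pairs $(S_1,S_2)$ of Lipschitz domains with $\overline{S_1}\subset S_2$ such that:
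\begin{enumerate}[(a)]
\item $\R^d\setminus\omega$ is connected, $\operatorname{diam}\omega^k<\frac12$, and $\dist(\omega^k,\omega^l)>\tau$ for $k\ne l$;
\item $\omega^k=\varphi_k(S_1)$ for a pair from the list and a $C^2$ diffeomorphism $\varphi_k$, defined on $S_2$, with
\[
\Lambda^{-1}|x-y|\le|\varphi_k(x)-\varphi_k(y)|\le\Lambda|x-y|,\qquad |\nabla^2\varphi_k|\le\Lambda .
\]
\end{enumerate}
\end{assumption}

\subsection{The mathematical model}

Let $\CC_0,\CC_1$ be constant real fourth-order tensors that satisfy $(\CC_j)_{\alpha\beta\mu\nu}=(\CC_j)_{\mu\nu\alpha\beta}=(\CC_j)_{\alpha\beta\nu\mu}$ and are positive definite on symmetric matrices.

\begin{definition}
For $0<\e<1$, let $\A^\e=\A^\e(\omega)$ be the self-adjoint operator in $L^2(\R^d)$ with form
\[
\ip{\CC^\e\nabla u}{\nabla v},\quad u,v\in H^1(\R^d),\qquad\text{where}\quad \CC^\e:=\mathbbm{1}_{\R^d\setminus\e\omega}\,\CC_1+\e^2\,\mathbbm{1}_{\e\omega}\,\CC_0 .
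\]
For an open set $O$, let $\A_0^O$ be the self-adjoint operator in $L^2(O)$ with form $\ip{\CC_0\nabla u}{\nabla v}$ on $H^1_0(O)$.
\end{definition}

Since $\A_0^\omega=\bigoplus_k\A_0^{\omega^k}$, the set $\sigma(\A_0^\omega)$ is the closure of the set of all eigenvalues of the operators $\A_0^{\omega^k}$.

\begin{definition}
\label{d:beta}
For $\lambda\in[0,\infty)\setminus\sigma(\A_0^\omega)$, let $\bb_\lambda=\bb_\lambda(\cdot,\omega)$ be the real matrix field that vanishes outside $\omega$ and whose $j$-th column equals $(\A_0^{\omega^k}-\lambda)^{-1}e_j$ on each $\omega^k$. Put
\begin{equation}
\label{e:beta}
\beta_\infty(\lambda,\omega):=\liminf_{L\to\infty}\ \sup_{x\in\R^d}\ \sup_{c\in\mathbb{S}^{d-1}}\fint_{\square_x^L}\bigl(\lambda+\lambda^2\,c\cdot\bb_\lambda c\bigr)
\end{equation}
and
\begin{equation}
\label{e:Gomega}
\GG(\omega):=\sigma(\A_0^\omega)\cup\{\lambda\in[0,\infty)\setminus\sigma(\A_0^\omega):\ \beta_\infty(\lambda,\omega)\ge0\}.
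\end{equation}
\end{definition}

For $G\subset\R$ we write $\lim_{\e\to0}\sigma(\A^\e)=G$ if
\[
\lim_{\e\to0}\dist(\lambda,\sigma(\A^\e))=0\ \text{ for }\lambda\in G,\qquad
\liminf_{\e\to0}\dist(\lambda,\sigma(\A^\e))>0\ \text{ for }\lambda\notin G.
\]
Thus the upper and the lower limit of the spectra both equal $G$. The distance is $1$-Lipschitz in $\lambda$, so the set of $\lambda$ at which it tends to zero is always closed.

\subsection{Probabilistic setting}
\label{ss:random}

As in \cite{source}, let $\Omega$ be the set of all $\omega$ satisfying Assumption~\ref{a:geometry} with fixed constants and a fixed list of pairs. It carries the $\sigma$-algebra generated by the maps $\omega\mapsto\mathbbm{1}_\omega(q)$, $q\in\mathbb{Q}^d$, and the jointly measurable action $T_y\omega:=\omega-y$. Let $\mathbb{P}$ be a probability measure that is invariant and ergodic under this action.

The \emph{realisation} of $\overline f\in L^2(\Omega)$ is $f(y,\omega):=\overline f(T_y\omega)$. The space $H^1(\Omega)$ consists of those $\overline f$ for which $f(\cdot,\omega)\in H^1_{\rm loc}(\R^d)$ almost surely and $\nabla f$ is the realisation of a square-integrable $\overline{\nabla f}$; see \cite[Chapter~7]{JKO}. The subspaces $L^2_0(\Omega)$ and $H^1_0(\Omega)$ are defined by requiring that $f(\cdot,\omega)$ vanish outside $\omega$ almost surely.

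Let $\A_0$ be the self-adjoint operator in $L^2_0(\Omega)$ associated with the form $\E[\CC_0\overline{\nabla u}\cdot\overline{\nabla v}]$, given here for real $\overline u,\overline v\in H^1_0(\Omega)$. For $\lambda\in[0,\infty)\setminus\sigma(\A_0)$ put $\overline{\bb_\lambda}:=(\A_0-\lambda)^{-1}(\mathbbm{1}_{\{0\in\omega\}}I)$. In \cite{source}, $\beta_\infty(\lambda)$ is the almost sure value of \eqref{e:beta} computed with the realisation of $\overline{\bb_\lambda}$, and
\begin{equation}
\label{e:G}
\GG:=\sigma(\A_0)\cup\overline{\{\lambda:\beta_\infty(\lambda)\ge0\}}.
\end{equation}
The existence of this almost sure value is part of Proposition~\ref{p:random} below.

\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}
\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline\hline
$a_0$, $a_1$, $t_\e$ & Forms \eqref{e:forms}\\
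$\|\cdot\|_\e$, $[\,\cdot\,]_\e$ & Norms \eqref{e:norms}\\
$P$, $\widetilde u$ & Averaging over inclusions and extension of $u$, Lemma~\ref{l:extension}\\
$B_Q$, $\beta[B]$ & Mean over a cube and upper mean \eqref{e:upper}\\
$B^\lambda$, $J$, $s_\e$ & Potential, lifting and reduced form \eqref{e:reduced}\\
$\phi_{Q,c}$, $q_{Q,c}$, $K_Q$ & Corrector, flux and energy matrix \eqref{e:cell}, \eqref{e:K}\\
\hline
\end{tabular}
\end{center}

\section{Main results}
\label{s:main}

The \textbf{first main result} involves no probability.

\begin{theorem}
\label{t:det}
For every $\omega$ satisfying Assumption~\ref{a:geometry},
\[
\lim_{\e\to0}\sigma(\A^\e(\omega))=\GG(\omega).
\]
\end{theorem}

The \textbf{second main result} is its consequence for random media.

\begin{theorem}
\label{t:random}
In the setting of Subsection~\ref{ss:random}, $\lim_{\e\to0}\sigma(\A^\e)=\GG$ almost surely.
\end{theorem}

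Theorem~\ref{t:random} contains both \cite[Theorem~5.5]{source} and \cite[Theorem~5.7]{source}, and removes the finite range of dependence from the latter. The proofs use no result of \cite{source,CCV1,CCV2} and no homogenisation theorem. In particular, the operator $\A^{\rm hom}$ does not appear.

Several ideas are borrowed.
\begin{itemize}
\itemsep0.2em
\item The ansatz $(I+\lambda\bb_\lambda)w$ is Zhikov's \cite{zhikov2000}. Splitting a function by extension, averaging over inclusions and using corrected plane waves as quasimodes are all done in \cite{CCV2,source}. Those papers also measure the error in the dual of the form domain, following \cite{KS}. An effective system that retains the inclusion problems at scale $\e$ appears in \cite{BDG}.
\item Subadditive Dirichlet energies entered stochastic homogenisation with Dal Maso and Modica \cite{DM}. That the defect in subadditivity controls the distance between minimisers is a basic tool of \cite{AS,AKM}. For the selection of a scale with small defect, see e.g.\ \cite{AK}.
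\item Using squared norms to force local averages to agree is the energy increment device of Szemer\'edi's regularity lemma \cite{Sz}. Making a perforated medium uniformly elliptic by a small perturbation is a standard regularisation.
\end{itemize}
Our contribution is to apply these tools to a supremum over all cubes, in place of an expectation, and thereby to find spectrum (Lemma~\ref{l:cubes} and Proposition~\ref{p:quasi}).

\section{The reduced form}
\label{s:reduction}

Fix $\omega$ and $\lambda\ge0$. Constants $C$ may depend on these and on $\CC_0,\CC_1$, but never on $\e$. Put
\begin{equation}
\label{e:forms}
\begin{gathered}
a_0(u,v):=\ip{\mathbbm{1}_\omega\CC_0\nabla u}{\nabla v},\qquad
a_1(u,v):=\ip{\mathbbm{1}_{\R^d\setminus\omega}\CC_1\nabla u}{\nabla v},\\
t_\e(u,v):=\e^{-2}a_1(u,v)+a_0(u,v)-\lambda\ip{u}{v}.
\end{gathered}
\end{equation}
The unitary dilation $u\mapsto\e^{d/2}u(\e\,\cdot)$ turns the form of $\A^\e-\lambda$ into $t_\e$. From now on $\A^\e$ denotes the dilated operator. We use two norms on $H^1(\R^d)$:
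\begin{equation}
\label{e:norms}
\|u\|_\e^2:=\e^{-2}a_1(u,u)+a_0(u,u)+\|u\|^2,\qquad [u]_\e:=\|u\|+\e^{-1}\|\nabla u\|.
\end{equation}
Korn's first inequality $\|\nabla u\|^2\le2\|\sym\nabla u\|^2$, and Friedrichs' inequality on each inclusion, give
\begin{equation}
\label{e:basic}
\|u\|_{H^1}\le C\|u\|_\e\quad\text{for }u\in H^1(\R^d),\qquad \|z\|\le\|\nabla z\|\quad\text{for }z\in H^1_0(\omega).
\end{equation}

Let $P$ be the orthogonal projection in $L^2(\R^d)$ that replaces a function by its mean on each inclusion and leaves it unchanged outside $\omega$. The next lemma is of a standard kind, cf.~\cite[Chapter~I, \S4]{OSY}. It is proved in Appendix~\ref{s:appendix}.

\begin{lemma}
\label{l:extension}
Let $u\in H^1(\R^d)$. Then $\|u-Pu\|\le C\|\nabla u\|$. Moreover, there is $\widetilde u\in H^1(\R^d)$ such that
\[
u-\widetilde u\in H^1_0(\omega),\qquad \|\nabla\widetilde u\|^2\le Ca_1(u,u).
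\]
\end{lemma}

Together with \eqref{e:basic}, the lemma gives
\begin{equation}
\label{e:split}
[\widetilde u]_\e+\|u-\widetilde u\|_{H^1}\le C\|u\|_\e .
\end{equation}

For a bounded measurable field $B$ of real symmetric matrices and a cube $Q$, write
\begin{equation}
\label{e:upper}
B_Q:=\fint_QB,\qquad \beta[B]:=\inf_{L>0}\ \sup_{x\in\R^d}\lmax(B_{\square_x^L}).
\end{equation}
In the rest of this section $\lambda\notin\sigma(\A_0^\omega)$. Define
\begin{equation}
\label{e:reduced}
B^\lambda:=\lambda I+\lambda^2P\bb_\lambda,\qquad Jw:=w+\lambda\bb_\lambda Pw,\qquad s_\e(w,v):=\e^{-2}a_1(w,v)-\ip{B^\lambda w}{v}.
\end{equation}
The resolvent $(\A_0^\omega-\lambda)^{-1}$ is bounded from $L^2(\omega)$ to $H^1_0(\omega)$. Therefore
\begin{equation}
\label{e:b}
\|\bb_\lambda\|_{H^1(\omega^k)}^2\le C|\omega^k|,\qquad
\bb_\lambda Pw=(\A_0^\omega-\lambda)^{-1}(\mathbbm{1}_\omega Pw),\qquad \|Jw-w\|_{H^1}\le C\|w\|.
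\end{equation}

\begin{lemma}
\label{l:potential}
The field $B^\lambda$ is bounded and symmetric, and $\beta_\infty(\lambda,\omega)=\beta[B^\lambda]$.
\end{lemma}

\begin{proof}
By \eqref{e:b} we have $\int_{\omega^k}|\bb_\lambda|\le C|\omega^k|$, so $B^\lambda$ is bounded. It is symmetric because $(\A_0^{\omega^k}-\lambda)^{-1}$ is real and self-adjoint.

The fields $\bb_\lambda$ and $P\bb_\lambda$ have the same integral over each inclusion. The inclusions that meet $\partial\square_x^L$ have total volume $O(L^{d-1})$, uniformly in $x$. Hence $\beta_\infty(\lambda,\omega)=\liminf_{L\to\infty}m(L)$, where $m(L):=\sup_x\lmax(B^\lambda_{\square_x^L})$. Convexity of $\lmax$ gives $m(NL)\le m(L)$ for $N\in\N$, and so $\liminf m=\inf m$.
\end{proof}

The following lemma says that, up to an error $O(\e)$, the form $s_\e$ is the Schur complement of $t_\e$ with respect to $H^1_0(\omega)$.

\begin{lemma}
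\label{l:schur}
For all $w,u\in H^1(\R^d)$,
\[
|t_\e(Jw,u)-s_\e(w,\widetilde u)|\le C\e\,[w]_\e\|u\|_\e .
\]
\end{lemma}

\begin{proof}
Put $z:=u-\widetilde u$. The form $a_1$ vanishes whenever one of its arguments lies in $H^1_0(\omega)$. Hence
\begin{align*}
t_\e(Jw,z)&=a_0(w,z)-\lambda\ip{w-Pw}{z},\\
t_\e(Jw,\widetilde u)-s_\e(w,\widetilde u)&=a_0(Jw,\widetilde u)+\lambda^2\ip{(P\bb_\lambda)w-\bb_\lambda Pw}{\widetilde u-P\widetilde u}.
\end{align*}
The first line uses the identity in \eqref{e:b}. In the second line $P\widetilde u$ may be subtracted because $P$ annihilates $(P\bb_\lambda)w-\bb_\lambda Pw$. By Lemma~\ref{l:extension} and \eqref{e:b}, the right-hand sides are bounded by $C\|\nabla w\|\|z\|_{H^1}$ and $C\|w\|_{H^1}\|\nabla\widetilde u\|$ respectively. Now use $\|\nabla w\|\le\e[w]_\e$, $\|\nabla\widetilde u\|\le\e[\widetilde u]_\e$ and \eqref{e:split}.
\end{proof}

\section{Spectral convergence}
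\label{s:convergence}

Since $\A^\e\ge0$, only $\lambda\ge0$ needs to be considered. Theorem~\ref{t:det} is thus the conjunction of Theorems~\ref{t:outer} and~\ref{t:inner}.

\subsection{Outer bound}

\begin{theorem}
\label{t:outer}
If $\lambda\in[0,\infty)\setminus\GG(\omega)$, then $\liminf_{\e\to0}\dist(\lambda,\sigma(\A^\e))>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:potential} there are $\ell,\gamma>0$ such that $B^\lambda_Q\le-\gamma I$ for all cubes $Q$ of side $\ell$. Tile $\R^d$ by such cubes and let $\Pi$ be the averaging over the tiles. Then $\ip{B^\lambda\Pi w}{\Pi w}\le-\gamma\|\Pi w\|^2$, and $\|w-\Pi w\|\le C\ell\|\nabla w\|$ by Poincar\'e's inequality. Consequently
\begin{equation}
\label{e:negative}
\ip{B^\lambda w}{w}\le-\gamma\|w\|^2+C\|w\|\|\nabla w\|\le-\gamma\|w\|^2+C\e[w]_\e^2,\qquad w\in H^1(\R^d).
\end{equation}

Let $u$ belong to the domain of $\A^\e$. Put $f:=(\A^\e-\lambda)u$, $w:=\widetilde u$ and $z:=u-w$. We have $\|\nabla w\|^2\le Ca_1(u,u)=Ca_1(w,w)$. For small $\e$, \eqref{e:negative} and Lemma~\ref{l:schur} therefore give
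\[
C^{-1}[w]_\e^2\le s_\e(w,w)\le|\ip{Jw}{f}|+C\e[w]_\e\|u\|_\e,
\qquad\text{so}\qquad [w]_\e\le C(\|f\|+\e\|u\|_\e).
\]
Testing with $\zeta:=(\A_0^\omega-\lambda)^{-1}z$, we also get
\[
\|z\|^2=t_\e(z,\zeta)=\ip{f}{\zeta}-a_0(w,\zeta)+\lambda\ip{w}{\zeta}\le C(\|f\|+[w]_\e)\|z\|.
\]
Thus $\|u\|\le C(\|f\|+\e\|u\|_\e)$. Finally, $\|u\|_\e^2=\ip{f}{u}+(1+\lambda)\|u\|^2\le C(\|f\|+\|u\|)^2$. It follows that $\|u\|\le C\|f\|$ for small $\e$, that is, $\dist(\lambda,\sigma(\A^\e))\ge C^{-1}$.
\end{proof}

\subsection{Inner bound}

\begin{theorem}
\label{t:inner}
If $\lambda\in\GG(\omega)$, then $\lim_{\e\to0}\dist(\lambda,\sigma(\A^\e))=0$.
\end{theorem}

The proof depends on a fact about arbitrary uniformly elliptic systems.

\begin{proposition}
\label{p:quasi}
Let $\sa$ be a bounded measurable field of symmetric linear maps on $\R^{d\times d}$, with $\sa\ge\theta\operatorname{Id}$ for some $\theta>0$. Let $B$ be a bounded measurable field of real symmetric matrices with $\beta[B]>0$. Then for every $\delta>0$ and all sufficiently small $\e$ there is $w\in H^1(\R^d)$ with $\|w\|=1$ and
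\[
\bigl|\e^{-2}\ip{\sa\nabla w}{\nabla v}-\ip{Bw}{v}\bigr|\le\delta\,[v]_\e\qquad\forall v\in H^1(\R^d).
\]
\end{proposition}

The function $w$ will be a plane wave in the direction $e_1$, supported in a suitable cube. For a cube $Q$ and $c\in\R^d$, let $\phi_{Q,c}\in H^1_0(Q)$ be the (real) weak solution of
\begin{equation}
\label{e:cell}
\operatorname{div}q_{Q,c}=0\ \text{ in }Q,\qquad q_{Q,c}:=\sa\,(c\otimes e_1+\nabla\phi_{Q,c}).
\end{equation}
Define a $d\times d$ matrix $K_Q$ by
\begin{equation}
\label{e:K}
K_Qc:=\fint_Qq_{Q,c}\,e_1 .
\end{equation}
Testing \eqref{e:cell} with $\phi_{Q,c'}$ gives $K_Qc\cdot c'=\fint_Q\sa(c\otimes e_1+\nabla\phi_{Q,c})\cdot(c'\otimes e_1+\nabla\phi_{Q,c'})$. So $K_Q$ is symmetric, and $K_Qc\cdot c$ is the minimum over $\phi\in H^1_0(Q)$ of the mean energy of $c\otimes e_1+\nabla\phi$. In particular,
\begin{equation}
\label{e:Kbounds}
\theta\Bigl(|c|^2+\fint_Q|\nabla\phi_{Q,c}|^2\Bigr)\le K_Qc\cdot c\le\|\sa\|_\infty|c|^2 .
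\end{equation}
When $Q$ is divided into congruent cubes $Q_j$, we write $\avg_j$ for the arithmetic mean over $j$ and put
\[
\psi_c:=\sum_j\phi_{Q_j,c}\in H^1_0(Q).
\]

\begin{lemma}[Extremal cubes]
\label{l:cubes}
Let $\sa$ and $B$ be as in Proposition~\ref{p:quasi}, and let $0<\delta<1$. There is $\ell>0$ with the following property. For every $N\in\N$, some cube $Q$ of side $N\ell$, divided into cubes $Q_j$ of side $\ell$, satisfies $\lmax(B_Q)>0$ and
\begin{equation}
\label{e:defect}
\avg_j\bigl(|K_{Q_j}-K_Q|^2+|B_{Q_j}-B_Q|^2\bigr)+2\theta^2\fint_Q|\nabla(\psi_c-\phi_{Q,c})|^2\le2\delta^2\qquad\forall c\in\mathbb{S}^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $M>0$ with $M\beta[B]\ge1+\sup_Q(|K_Q|^2+|B_Q|^2)$, and put
\[
F(Q):=|K_Q|^2+|B_Q|^2+M\lmax(B_Q),\qquad F_*:=\inf_{L>0}\ \sup_{x\in\R^d}F(\square_x^L).
\]
The functional $F$ is bounded, and $F_*\ge M\beta[B]$. By the definition of $F_*$, there is $\ell$ such that $F<F_*+\delta^2$ on all cubes of side $\ell$. By the same definition, for each $N$ there is a cube $Q$ of side $N\ell$ with $F(Q)>F_*-\delta^2$. The choice of $M$ then forces $\lmax(B_Q)>0$. Moreover,
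\[
\avg_jF(Q_j)-F(Q)<2\delta^2 .
\]

It remains to bound this difference from below. Let $\Delta:=\avg_jK_{Q_j}-K_Q$. The mean energy of $c\otimes e_1+\nabla\psi_c$ on $Q$ is $\avg_jK_{Q_j}c\cdot c$. Expanding it about the minimiser $\phi_{Q,c}$ gives
\[
\Delta c\cdot c=\fint_Q\sa\nabla(\psi_c-\phi_{Q,c})\cdot\nabla(\psi_c-\phi_{Q,c})\ge\theta\fint_Q|\nabla(\psi_c-\phi_{Q,c})|^2 .
\]
In particular $\Delta\ge0$. Since $K_Q\ge\theta I$, we get $\tr(K_Q\Delta)\ge\theta\tr\Delta\ge\theta\,\Delta c\cdot c$ for $|c|=1$. Now \eqref{e:defect} follows on adding
\begin{align*}
\avg_j|K_{Q_j}|^2-|K_Q|^2&=\avg_j|K_{Q_j}-K_Q|^2+2\tr(K_Q\Delta),\\
\avg_j|B_{Q_j}|^2-|B_Q|^2&=\avg_j|B_{Q_j}-B_Q|^2,\\
M\avg_j\lmax(B_{Q_j})-M\lmax(B_Q)&\ge0 .
\end{align*}
The last two relations hold because $B_Q=\avg_jB_{Q_j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quasi}]
In this proof, constants depend only on $d$, $\theta$, $\|\sa\|_\infty$ and $\|B\|_\infty$. It therefore suffices to take $\delta<1$ and to obtain the bound with $C\delta$ in place of $\delta$.

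\medskip
\textbf{Step 1}: \emph{The quasimode}.\\
Take $\ell$ from Lemma~\ref{l:cubes} and let $\e\le\delta/(1+\ell)$. Choose $N$ with $N\ell\ge\e^{-2}$, let $Q=\square_x^{N\ell}$ be the cube given by the lemma, and put $V:=|Q|^{1/2}$. The maximum of $(B_Qc\cdot c)/(K_Qc\cdot c)$ over $\mathbb{S}^{d-1}$ is positive. Call it $r^2$ and let $c$ be a maximiser. Then
\begin{equation}
\label{e:dispersion}
r^2K_Qc=B_Qc,\qquad 0<r\le C .
\end{equation}
On $Q$ put $\psi:=\psi_c$, $q:=q_{Q,c}$ and $\widehat q:=\sa(c\otimes e_1+\nabla\psi)$, so that $\widehat q=q_{Q_j,c}$ on $Q_j$. By \eqref{e:Kbounds}, Friedrichs' inequality on each $Q_j$, and \eqref{e:defect},
\begin{equation}
\label{e:sizes}
\|q\|+\|\widehat q\|\le CV,\qquad \|\psi\|\le C\ell V,\qquad \|q-\widehat q\|\le C\delta V .
\end{equation}
Fix $\eta\in C_0^\infty(\square_0^1)$ with $0\le\eta\le1$ and $\eta=1$ on $\square_0^{1/2}$, and define
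\[
h(y):=\eta\Bigl(\frac{y-x}{N\ell}\Bigr)e^{\ii\e ry_1},\qquad w:=h\,(c+\ii\e r\psi).
\]
Since $c$ and $\psi$ are real, $\|w\|\ge\|h\|\ge2^{-d/2}V$. We also have
\begin{equation}
\label{e:h}
|\nabla h-\ii\e rh\,e_1|\le C\e^2,\qquad|\nabla h|\le C\e .
\end{equation}

\textbf{Step 2}: \emph{The residual}.\\
Write $\approx$ for equality up to an error of at most $C\delta V[v]_\e$. By \eqref{e:sizes} and \eqref{e:h}, the field
\[
\nabla w-\ii\e rh\,(c\otimes e_1+\nabla\psi)=c\otimes(\nabla h-\ii\e rh\,e_1)+\ii\e r\,\psi\otimes\nabla h
\]
has norm at most $C\e^2(1+\ell)V\le C\e\delta V$. Hence $\|\e^{-1}\sa\nabla w-\ii rhq\|\le C\delta V$. Let $h^*$ be the complex conjugate of $h$. Testing \eqref{e:cell} with $h^*v\in H^1_0(Q)$ gives $\ip{hq}{\nabla v}=-\ip{q\nabla h}{v}$. Using \eqref{e:sizes} and \eqref{e:h} again, we find
\[
\e^{-2}\ip{\sa\nabla w}{\nabla v}\approx\ii r\e^{-1}\ip{hq}{\nabla v}=-\ii r\e^{-1}\ip{q\nabla h}{v}\approx r^2\ip{h\,\widehat q\,e_1}{v}.
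\]
Also $\ip{Bw}{v}\approx\ip{hBc}{v}$. Altogether,
\[
\e^{-2}\ip{\sa\nabla w}{\nabla v}-\ip{Bw}{v}\approx\ip{g}{h^*v},\qquad g:=\mathbbm{1}_Q\,(r^2\widehat q\,e_1-Bc).
\]

\textbf{Step 3}: \emph{Averaging}.\\
Let $\Pi$ be the averaging over the cubes $Q_j$. By \eqref{e:K} and \eqref{e:dispersion}, the value of $\Pi g$ on $Q_j$ is
\[
r^2K_{Q_j}c-B_{Q_j}c=r^2(K_{Q_j}-K_Q)c-(B_{Q_j}-B_Q)c .
\]
So \eqref{e:defect} gives $\|\Pi g\|\le C\delta V$, while $\|g\|\le CV$. Poincar\'e's inequality on each $Q_j$ now yields
\[
|\ip{g}{h^*v}|\le\|\Pi g\|\|v\|+C\ell\,\|g\|\|\nabla(h^*v)\|\le C(\delta+\e\ell)V[v]_\e\le C\delta V[v]_\e .
\]
Normalising $w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inner}]
We use Weyl's criterion in the following form. If $0\ne u_0\in H^1(\R^d)$ and $0\le\kappa\le\frac12$, then
\begin{equation}
\label{e:weyl}
|t_\e(u_0,u)|\le\kappa\|u_0\|_\e\|u\|_\e\quad\forall u\in H^1(\R^d)
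\quad\Longrightarrow\quad\dist(\lambda,\sigma(\A^\e))\le2(1+\lambda)\kappa .
\end{equation}
Indeed, the hypothesis says that $\|(\A^\e-\lambda)(\A^\e+1)^{-1}f\|\le\kappa\|f\|$ for $f=(\A^\e+1)^{1/2}u_0$. By the spectral theorem, some $\mu\in\sigma(\A^\e)$ then satisfies $|\mu-\lambda|\le\kappa(1+\mu)\le\kappa(1+\lambda)+\frac12|\mu-\lambda|$.

\medskip
\textbf{Case 1}: $\lambda\in\sigma(\A_0^\omega)$.\\
The set of $\lambda$ for which the conclusion holds is closed. We may therefore assume that $\lambda$ is an eigenvalue of some $\A_0^{\omega^k}$, with a normalised eigenfunction $u_0$. Then $t_\e(u_0,\cdot)$ vanishes on $H^1_0(\omega)$, so
\[
|t_\e(u_0,u)|=|a_0(u_0,\widetilde u)-\lambda\ip{u_0}{\widetilde u}|\le C\bigl(\|\nabla\widetilde u\|+\|\widetilde u\|_{L^2(\omega^k)}\bigr).
\]
The integral of $|\widetilde u|^2$ over any hyperplane $y_1=\text{const}$ is at most $2\|\widetilde u\|\|\nabla\widetilde u\|$. Since $\operatorname{diam}\omega^k<\frac12$, this gives $\|\widetilde u\|^2_{L^2(\omega^k)}\le\e[\widetilde u]_\e^2$. In view of \eqref{e:split}, criterion \eqref{e:weyl} applies with $\kappa=C\sqrt\e$.

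\medskip
\textbf{Case 2}: $\lambda\notin\sigma(\A_0^\omega)$ and $\beta_\infty(\lambda,\omega)\ge0$.\\
Let $0<\theta<1$; the constants below do not depend on $\theta$. By Lemma~\ref{l:potential} we may apply Proposition~\ref{p:quasi} with
\[
\sa=\mathbbm{1}_{\R^d\setminus\omega}\CC_1+\theta\operatorname{Id},\qquad B=B^\lambda+\theta I,\qquad\delta=\theta .
\]
For all sufficiently small $\e\le\theta$ we obtain $w$ with $\|w\|=1$ and
\[
\bigl|s_\e(w,v)+\theta\e^{-2}\ip{\nabla w}{\nabla v}-\theta\ip{w}{v}\bigr|\le\theta[v]_\e\qquad\forall v\in H^1(\R^d).
\]
Put $X:=\e^{-1}\|\nabla w\|$. The choice $v=w$ gives $\theta X^2\le\|B^\lambda\|_\infty+\theta(2+X)$, whence $[w]_\e=1+X\le C\theta^{-1/2}$. It follows that
\[
|s_\e(w,v)|\le\theta(2+X)[v]_\e\le C\sqrt\theta\,[v]_\e,\qquad \|\nabla w\|\le\e[w]_\e\le C\sqrt\theta .
\]
Lemma~\ref{l:schur} and \eqref{e:split} then give $|t_\e(Jw,u)|\le C\sqrt\theta\,\|u\|_\e$ for all $u$. Since $Jw-w\in H^1_0(\omega)$, \eqref{e:basic} gives
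\[
1=\|w\|\le\|Jw\|+\|\nabla(Jw-w)\|\le C\|Jw\|_\e+C\sqrt\theta .
\]
So for small $\theta$ criterion \eqref{e:weyl} applies to $u_0=Jw$, and $\limsup_{\e\to0}\dist(\lambda,\sigma(\A^\e))\le C\sqrt\theta$. Now let $\theta\to0$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:det} uses the regularity of the inclusions only through Lemma~\ref{l:extension}, and the number of components of $u$ is immaterial. It therefore also covers the scalar operators of \cite{CCV2}, for which that lemma is the usual extension property together with Poincar\'e's inequality.
\end{remark}

\subsection{Random media}

It remains to match Definition~\ref{d:beta} with the objects defined on $\Omega$. The facts needed are known \cite{CCV1,CCV2,source}; we include a direct proof.

\begin{proposition}
\label{p:random}
In the setting of Subsection~\ref{ss:random} the following hold.
\begin{enumerate}[(i)]
\itemsep0em
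\item Almost surely, $\sigma(\A_0^\omega)=\sigma(\A_0)$.
\item For each $\lambda\in[0,\infty)\setminus\sigma(\A_0)$, the realisation of $\overline{\bb_\lambda}$ is almost surely the field of Definition~\ref{d:beta}.
\item Almost surely, $\beta_\infty(\cdot,\omega)$ equals a non-random continuous function on $[0,\infty)\setminus\sigma(\A_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{Realisations of solutions}.\\
Suppose that $(\A_0-\mu)\overline u=\overline f$ with $\mu\in\R$. We claim that, almost surely, $(\A_0^{\omega^k}-\mu)u=f$ on every inclusion. The restriction of $u$ lies in $H^1_0(\omega^k)$, because $\omega^k$ is Lipschitz and $u$ vanishes around it.

Fix a real $\chi\in C_0^\infty(\R^d)$ and let $E$ be the event that $\chi=0$ a.e.\ outside $\omega$. For a bounded real random variable $\zeta$ vanishing outside $E$, the function $y\mapsto\int\zeta(T_x\omega)\chi(y-x)\,dx$ is the realisation of an element of $H^1_0(\Omega)$. Test the equation with this element. Fubini's theorem and the invariance of $\mathbb{P}$ give
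\[
\E\Bigl[\zeta\int_{\R^d}\bigl(\CC_0\nabla u\cdot\nabla\chi-(\mu u+f)\cdot\chi\bigr)\Bigr]=0 .
\]
So the integral vanishes almost surely on $E$. Let $\chi$ run through a countable $H^1$-dense set of test functions in each ball with rational centre and radius. A partition of unity then gives the claim. In particular, (ii) will follow from (i).

\medskip
\textbf{Step 2}: \emph{Proof of (i)}.\\
Put $R:=(\A_0+1)^{-1}$ and $R_\omega:=(\A_0^\omega+1)^{-1}$. Functions of $R_\omega$ act inclusion by inclusion, so they can be applied to realisations. For $g\in C[0,1]$ and $\overline f\in L^2_0(\Omega)$,
\begin{equation}
\label{e:calculus}
\text{the realisation of }g(R)\overline f\text{ is }g(R_\omega)f(\cdot,\omega)\text{ almost surely.}
\end{equation}
For polynomials $g$ this follows from Step~1. The general case follows by uniform approximation, since convergence in $L^2(\Omega)$ implies almost sure $L^2_{\rm loc}$ convergence of the realisations along a subsequence.

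Let $m^k$ be the barycentre of $\omega^k$. For $\alpha\in\N_0^d$ and $1\le j\le d$, the function equal to $(y-m^k)^\alpha e_j$ on each $\omega^k$ is the realisation of some $\overline{f_{\alpha,j}}\in L^2_0(\Omega)$.\footnote{For measurability, note that two points of $\omega$ lie in the same inclusion exactly when they are linked by a finite chain of rational points of $\omega$ with steps shorter than $\tau$.} These countably many functions span a dense subspace of every $L^2(\omega^k)$. By \eqref{e:calculus}, the translation-invariant set $\{\omega:g(R_\omega)=0\}$ therefore agrees, up to a null set, with the event that all $g(R)\overline{f_{\alpha,j}}$ have zero realisation. By ergodicity its probability is $0$ or $1$, and by \eqref{e:calculus} it is $1$ exactly when $g(R)=0$.

Apply this to $g=\dist(\cdot,\R\setminus\mathcal{I})$ for all open intervals $\mathcal{I}$ with rational endpoints. Almost surely, $\sigma(R_\omega)$ and $\sigma(R)$ meet the same intervals $\mathcal{I}$, and so they coincide.

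\medskip
\textbf{Step 3}: \emph{Proof of (iii)}.\\
For fixed $\lambda$, the function $\beta_\infty(\lambda,\cdot)$ is translation invariant, and it is measurable by (ii). Hence it is almost surely constant, simultaneously for all rational $\lambda$ in its domain. By the resolvent identity, $\lambda\mapsto B^\lambda$ is continuous in $L^\infty$. So $\beta_\infty(\lambda,\omega)=\beta[B^\lambda]$ is continuous in $\lambda$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
By Theorem~\ref{t:det} the limiting spectrum is $\GG(\omega)$, which is therefore closed. By Proposition~\ref{p:random}, the closure of \eqref{e:Gomega} is almost surely the set \eqref{e:G}.
\end{proof}

\section{An example}
\label{s:example}

Let $S$ be a Lipschitz domain with connected complement and $\operatorname{diam}S<\frac12$. Let $Z$ be any infinite subset of $\Z^d$, and put $\omega:=Z+S$. Define
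\[
p_-:=\lim_{L\to\infty}\inf_{x}\frac{\#(Z\cap\square_x^L)}{L^d},\qquad \mu(\lambda):=\lmax\Bigl(\int_S(\A_0^S-\lambda)^{-1}I\Bigr),
\]
and define $p_+$ like $p_-$ with a supremum over $x$. Then $\beta_\infty(\lambda,\omega)=\lambda+\lambda^2\max\{p_-\mu(\lambda),p_+\mu(\lambda)\}$. This can be negative only when $\mu(\lambda)<0$, so Theorem~\ref{t:det} gives
\[
\lim_{\e\to0}\sigma(\A^\e)=\sigma(\A_0^S)\cup\{\lambda\in[0,\infty)\setminus\sigma(\A_0^S):\ 1+\lambda\,p_-\,\mu(\lambda)\ge0\}.
\]
The limiting spectrum thus depends on $Z$ only through its lower Banach density $p_-$. This holds whether $Z$ is periodic, quasiperiodic, or random with arbitrary correlations.

\begin{appendices}

\section{Auxiliary material: the extension property}
\label{s:appendix}

We use the following classical facts. A bounded connected Lipschitz domain $D$ supports Poincar\'e's inequality, a bounded extension operator $H^1(D)\to H^1(\R^d)$, and Korn's inequality
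\begin{equation}
\label{e:korn}
\min_{W=-W^T}\|\nabla u-W\|_{L^2(D)}\le C_D\|\sym\nabla u\|_{L^2(D)},\qquad u\in H^1(D),
\end{equation}
where $W$ is a constant matrix; see \cite[Chapter~I]{OSY}. The image of $D$ under a $C^1$ diffeomorphism of a neighbourhood of $\overline D$ is again Lipschitz \cite{HMT}. The compactness argument in Step~2 below is of the kind indicated in \cite[Proposition~2.8]{source}.

\begin{proof}[Proof of Lemma~\ref{l:extension}]
\textbf{Step 1}: \emph{Collars}.\\
For each pair $(S_1,S_2)$ in use, fix a connected smooth open set $U$ with $\overline{S_1}\subset U\subset\overline U\subset S_2$, lying within distance $\tau/(2\Lambda)$ of $S_1$. Put $D:=U\setminus\overline{S_1}$. The sets $U_k:=\varphi_k(U)$ are pairwise disjoint, and the collars $D_k:=\varphi_k(D)=U_k\setminus\overline{\omega^k}$ do not meet $\omega$.

The set $\R^d\setminus\omega^k=(\R^d\setminus\omega)\cup\bigcup_{l\ne k}\overline{\omega^l}$ is connected. Its boundary is Lipschitz, so its interior $\R^d\setminus\overline{\omega^k}$ is connected too. Thus $D_k$ is the intersection of two connected open sets that cover $\R^d$, and it is connected by the Mayer--Vietoris sequence. Hence $D$ is connected.

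The bi-Lipschitz change of variables $\varphi_k$ now gives Poincar\'e inequalities on $\omega^k$ and $D_k$, and extension operators $E_k:H^1(D_k)\to H^1(U_k)$, with constants independent of $k$. In particular, $\|u-Pu\|\le C\|\nabla u\|$.

\medskip
\textbf{Step 2}: \emph{Inequality \eqref{e:korn} holds on $D_k$ uniformly in $k$}.\\
Otherwise there are collars $D_{k_n}$, all coming from one pair, and $u_n\in H^1(D_{k_n})$ such that, in $L^2(D_{k_n})$,
\[
\|\nabla u_n\|=\min_{W=-W^T}\|\nabla u_n-W\|=1,\qquad\|\sym\nabla u_n\|\to0 .
\]
By the Arzel\`a--Ascoli theorem we may assume, after translations, that $\varphi_{k_n}\to\varphi$ in $C^1$ near $\overline U$. The limit is bi-Lipschitz, hence a $C^1$ diffeomorphism, so \eqref{e:korn} holds on $\varphi(D)$. The gradients of $\Phi_n:=\varphi_{k_n}\circ\varphi^{-1}$ tend to $I$ uniformly on $\varphi(D)$. Therefore $v_n:=u_n\circ\Phi_n$ satisfies $\|\sym\nabla v_n\|\to0$ and $\min_W\|\nabla v_n-W\|\to1$ in $L^2(\varphi(D))$. This contradicts \eqref{e:korn}.

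\medskip
\textbf{Step 3}: \emph{The extension}.\\
By Steps~1 and~2 there are affine maps $\rho_k$ with $\sym\nabla\rho_k=0$ and $\|u-\rho_k\|_{H^1(D_k)}\le C\|\sym\nabla u\|_{L^2(D_k)}$. On $U_k$ put $z_k:=u-\rho_k-E_k(u-\rho_k)$. This function vanishes on $D_k$, so $z_k\in H^1_0(\omega^k)$, and
\[
\|\sym\nabla(u-z_k)\|_{L^2(\omega^k)}\le C\|\sym\nabla u\|_{L^2(D_k)} .
\]
By Korn's first inequality and Friedrichs' inequality, $\sum_kz_k$ converges in $H^1_0(\omega)$. The function $\widetilde u:=u-\sum_kz_k$ satisfies
\[
\|\nabla\widetilde u\|^2\le2\|\sym\nabla\widetilde u\|^2\le C\|\sym\nabla u\|^2_{L^2(\R^d\setminus\omega)}\le Ca_1(u,u).\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
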